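\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Alp}{\operatorname{Alp}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
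\newcommand{\NN}{\operatorname{N}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\ZZ}{\operatorname{Z}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title[A counting criterion]{A counting criterion for the inductive Navarro--Alperin weight condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for the prime $2$, the inductive blockwise Navarro--Alperin weight condition holds for all finite groups if and only if the Frobenius automorphism fixes equally many irreducible Brauer characters and classes of weights in every block (Theorem~\ref{main}). For this prime a single counting statement thus replaces the bijections, stabilizer conditions and extension conditions in the criteria of Brough and Sp\"ath. The conclusion becomes Galois-equivariant and covers all blocks. Two steps of the proof are unconditional and valid for every prime: a necessary and sufficient criterion in terms of an abelian $p'$-extension (Theorem~\ref{cliff}), and a reduction to isolated blocks for groups of Lie type (Theorem~\ref{isol}).
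\end{abstract}

\maketitle

\section{Introduction}

Alperin's weight conjecture \cite{Alp} expresses the number of simple modules of a block in local terms. Let $G$ be a finite group and $p$ a prime. A \emph{weight} of $G$ consists of a $p$-subgroup $Q$ and a character of $\NN_G(Q)/Q$ of $p$-defect zero. We write $\Alp(G)$ for the set of conjugacy classes of weights, and $\Alp(B)$ for the subset belonging to a $p$-block $B$.

Let $\sigma$ be the automorphism $\xi\mapsto\xi^p$ of $\ol{\mathbb F}_p$ and let $\cH:=\langle\sigma\rangle$. This group permutes both the irreducible Brauer characters and the weights. The following is a special case of the Galois refinement proposed by Navarro \cite{Nav}, see also \cite{Tur}.

\begin{conj}\label{count}
For every $p$-block $B$ of a finite group, $\sigma$ fixes the same number of elements of $\IBr(B)$ and of $\Alp(B)$.
\end{conj}

Feng, Fu and Zhou stated a conjecture which in addition controls all automorphisms and the Clifford theory in all overgroups. We call it the \emph{inductive BNAW condition}. The relation $\geqslant_b$ is recalled in the proof of Lemma~\ref{triples}.

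\begin{conj}[{\cite[Conj.~1.3]{FFZ2}}]\label{ind}
For finite groups $G\lhd A$ there is an $A\times\cH$-equivariant bijection $\Omega\colon\IBr(G)\to\Alp(G)$ such that
\[
(A_{\varphi^{\cH}},G,\varphi)_{\cH}\geqslant_b(\NN_A(Q)_{\theta^{\cH}},\NN_G(Q),\theta)_{\cH}
\]
whenever $(Q,\theta)\in\Omega(\varphi)$.
\end{conj}

Inductive conditions for weights go back to the reduction theorems of Navarro--Tiep \cite{NT} and Sp\"ath \cite{Sp}, which do not involve $\cH$. Brough and Sp\"ath gave sufficient criteria for them in \cite[Thms~3.3 and~4.5]{BS}. These require an equivariant bijection for an overgroup, together with stabilizer and extension properties of Brauer characters and of weights. The blockwise criterion also needs a stabilizer in $\Out(G)$ to be abelian, and a variant for non-abelian outer automorphism groups appears in \cite{FLZa}. Feng, Li and Zhang reduced the blockwise condition for groups of Lie type to quasi-isolated blocks \cite{FLZj}, under an assumption that Feng and Wu have since proved \cite{FW}. Type $\mathsf A$ is treated in \cite{FLZm}, and types $\mathsf B$ and $\mathsf C$ in \cite{Zh}. A recent preprint of OpenAI \cite{OAI} gives a proof of the equality $|\IBr(B)|=|\Alp(B)|$ for all blocks, without any equivariance. We do not use it.

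In \cite{FFZ1,FFZ2} Conjecture~\ref{ind} and its block-free version are reduced to quasi-simple groups and proved in the defining characteristic. A criterion is given in \cite[Prop.~9.1]{FFZ1}, and groups of small rank are considered in \cite{Zhou,G2}.

Our main result, Theorem~\ref{main}, is that \emph{Conjectures~\ref{count} and~\ref{ind} are equivalent for $p=2$}. It gives the conclusions of \cite[Thms~3.3 and~4.5]{BS} at this prime in Galois-equivariant form, for every block of every finite group, from a hypothesis that is also necessary. The proof uses the classification of finite simple groups and three results that hold for all primes.
\begin{itemize}
\item The inductive condition for $G$ is equivalent to a version with linear characters for an abelian $p'$-extension of $G$ (Theorem~\ref{cliff}). No stabilizer or extension hypothesis is needed.
\item Conjecture~\ref{count} implies the inductive condition for blocks whose Brauer characters have small stabilizers (Theorem~\ref{crit}). Nothing else is assumed about the weights.
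\item For groups of Lie type the inductive BNAW condition reduces to isolated blocks (Theorem~\ref{isol}). Compared with \cite{FLZj}, this includes Galois automorphisms and leaves fewer blocks.
\end{itemize}
We do not prove Conjecture~\ref{count}, so we do not obtain Conjecture~\ref{ind} unconditionally. For odd primes we do not prove the equivalence. There the stabilizers that occur in isolated blocks involve non-cyclic $2$-groups, which our counting argument does not control.

The passage to an overgroup with an action of its linear characters is the idea of \cite{BS}. We also use Dade's ramification group \cite{Dade}, lower defect groups \cite{Ols}, and the cancellation of chains of Kn\"orr and Robinson \cite{KR}. The reduction in Section~\ref{sec:isol} follows the strategy of \cite{Ruh,FLZj}. It avoids extending Deligne--Lusztig bimodules to automorphisms by appealing to Fu's semilinear form \cite{Fu} of a theorem of Dade and Puig.

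\section{Preliminaries}

We rewrite the inductive condition so that Brauer characters and weights are modules for the same algebra. Their Clifford theory can then be treated at the same time.

\subsection{Weights as simple modules}

We fix a prime $p$ and set $k:=\ol{\mathbb F}_p$. We identify a block with its idempotent in $kG$, and a Brauer character with its module. The infinite cyclic group $\cH$ acts on $kG$ through the coefficients. We write $\Lin(G):=\Hom(G,k^\times)$.

\begin{notation}
Let $\Mon(G)$ be the group of ring automorphisms of $kG$ that restrict to an element of $\cH$ on $k$ and stabilize $k^\times G$. Thus
\[
\Mon(G)=\Lin(G)\rtimes(\Aut(G)\times\cH).
\]
It permutes the $p$-subgroups of $G$. If a group $\Gamma$ acts on $kG$ through $\Mon(G)$, then $\Gamma^0$ denotes the subgroup acting $k$-linearly.

Let $\cW_G$ be the algebra with basis $g1_Q$, where $g\in G$ and $Q$ runs over the $p$-subgroups of $G$. The $1_Q$ are orthogonal idempotents with sum $1$, and $g1_Qg^{-1}=1_{gQg^{-1}}$. The group $\Mon(G)$ acts on $\cW_G$.
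\end{notation}

Via $V\mapsto 1_QV$, the simple $\cW_G$-modules correspond to the conjugacy classes of pairs $(Q,W)$ with $W$ a simple $k\NN_G(Q)$-module. So $\IBr(G)$ and $\Alp(G)$ are both sets of simple $\cW_G$-modules, the former being the case $Q=1$.

For $\gamma\in\Gamma^0$ put
\[
\cZ_\gamma(G):=\{u\in kG\mid ug=\gamma(g)u\text{ for all }g\in G\}.
\]
The external direct sum $\cZ(G)$ of these spaces is a $\Gamma^0$-graded ring. For $u=\sum u_gg$ in $\cZ_\gamma(G)$ define
\begin{equation}\label{beta}
\beta(u):=\sum_{(g,Q)}u_g\,g1_Q\in\cW_G,
\end{equation}
the sum being over the pairs with $gqg^{-1}=\gamma(q)$ for all $q\in Q$. Then $\beta(u)w=\gamma(w)\beta(u)$ for all $w\in\cW_G$.

Moreover $\beta(uv)=\beta(u)\beta(v)$ for $v\in\cZ_\delta(G)$. Indeed, if $g$ acts on $Q$ as $\gamma\delta$, then $q\in Q$ acts on the factorizations $g=g_1g_2$ by
\[
(g_1,g_2)\mapsto\bigl(\gamma\delta(q)g_1\delta(q)^{-1},\ \delta(q)g_2q^{-1}\bigr).
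\]
This preserves $u_{g_1}v_{g_2}$, and the fixed factorizations are those contributing to $\beta(u)\beta(v)$.

For a block $B$ we have $\beta(B)=\sum_Q\Br_Q(B)1_Q$. We say that a simple $\cW_G$-module \emph{belongs to $B$} if $\beta(B)$ acts on it as the identity. For Brauer characters and weights this is the usual notion.

\subsection{The inductive condition}

Let $V$ be a $\cW_G$-module and $\gamma\in\Gamma$. Let $R_\gamma(V)$ be the set of additive maps $f\colon V\to V$ with $f(wv)=\gamma(w)f(v)$ for all $w\in\cW_G$. Then
\[
R(V):=\bigoplus_{\gamma\in\Gamma}R_\gamma(V)
\]
is a graded ring, equipped with the homomorphism $\beta\colon\cZ(G)\to R(V)$. If $V$ is simple, then $R_\gamma(V)$ is one-dimensional for $\gamma\in\Gamma_V$ and zero otherwise.

\begin{df}
For simple $\cW_G$-modules we write $V\approx_\Gamma V'$ if there is a graded ring isomorphism $R(V)\to R(V')$ commuting with the maps $\beta$. A set $\cB$ of blocks is \emph{$\Gamma$-good} if there is a bijection $\Omega\colon\IBr(\cB)\to\Alp(\cB)$ with $V\approx_\Gamma\Omega(V)$ for all $V$.
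\end{df}

\begin{rem}\label{basic}
\begin{enumerate}[(a),leftmargin=*]
\item The relation $\approx_\Gamma$ is a $\Gamma$-invariant equivalence relation. Equivalent modules have the same block and the same stabilizer. So $\cB$ is $\Gamma$-good if and only if every equivalence class meets $\IBr(\cB)$ and $\Alp(\cB)$ in equally many elements. Since all members of a class have the same stabilizer, $\Omega$ can then be chosen $\Gamma_\cB$-equivariant.
\item The relation passes to subgroups of $\Gamma$. It depends only on the image of $\Gamma$ in $\Mon(G)$, because $1\in\cZ_\gamma(G)$ when $\gamma$ acts trivially.
\item Let $C\le k^\times$ have order $|G|_{p'}$. Then $\Mon(G)$ acts on the subgroup $G^+:=G\times C$ of $(kG)^\times$, and so embeds in $\Aut(G^+)\times\cH$. Let $e\in kC$ be the idempotent of the inclusion $C\to k^\times$. The natural isomorphisms $kG^+e\cong kG$ and $\cW_{G^+}e\cong\cW_G$ are equivariant and compatible with $\beta$. Hence we can remove linear characters from $\Gamma$ by passing from $G$ to $G^+$.
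\end{enumerate}
\end{rem}

\begin{lm}\label{triples}
Conjecture~\ref{ind} holds for $G\lhd A$ if and only if all blocks of $G$ are $(A\times\cH)$-good.
\end{lm}

\begin{proof}
Let $V\in\IBr(G)$ and $V'=\ol{(Q,W)}\in\Alp(G)$ have the same stabilizer $U$ in $A\times\cH$. By \cite[Defs~2.1 and~2.4]{FFZ2}, the relation $\geqslant_b$ asks for projective representations $\mathcal P$ of $U^0$ and $\mathcal P'$ of $\NN_A(Q)_W$, associated with $V$ and $W$, with three properties.
\begin{enumerate}[(i)]
\item Their factor sets agree on $U^0/G$.
\item For each $G$-class $\mathcal C$ in $U^0$, the sums of $\mathcal P$ over $\mathcal C$ and of $\mathcal P'$ over $\mathcal C\cap\NN_A(Q)$ are the same scalar.
\item For $\gamma\in U$ fixing $(Q,W)$, the functions defined by $\mathcal P^\gamma\sim\mu_\gamma\mathcal P$ and $\mathcal P'^\gamma\sim\mu'_\gamma\mathcal P'$ agree.
\end{enumerate}
Using the action of $G$, extend $\mathcal P'$ to a projective representation of $U^0$ on $V'$. Then (i) says that $\mathcal P(a)\mapsto\mathcal P'(a)$ is an algebra isomorphism between the parts of $R(V)$ and $R(V')$ with degrees in $U^0$.

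The space $\cZ_{a^{-1}}(G)$ is spanned by the elements $\sum_{y\in\mathcal C}ya^{-1}$ with $\mathcal C\subseteq Ga$. As $Q$ acts trivially on $W$, we may replace $\NN_A(Q)$ by $\CC_A(Q)$ in (ii). So (ii) says that the isomorphism commutes with $\beta$.

Condition (iii) says that it intertwines conjugation by non-zero elements of $R_\gamma(V)$ and $R_\gamma(V')$. Since $U/U^0$ is infinite cyclic, this holds exactly when it extends to a graded isomorphism $R(V)\to R(V')$.

In \cite{FFZ2} the coefficients lie in a large finite field $\mathbb F_{p^n}$. This makes no difference, as one sees by taking the centralizers of $R_{\sigma^n}(V)$ and $R_{\sigma^n}(V')$.
\end{proof}

We call a block of $G$ \emph{good} if it is $(\Aut(G)\times\cH)$-good. We call a non-abelian simple group \emph{good} if all blocks of its universal $p'$-covering group are good. By Lemma~\ref{triples} and Remark~\ref{basic}, the main results of \cite{FFZ2} take the following form.

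\begin{thm}[{\cite[Thms~1.4 and~1.6]{FFZ2}}]\label{FFZ}
If all non-abelian simple groups involved in $G$ are good, then all blocks of $G$ are $\Mon(G)$-good. The simple groups of Lie type in characteristic $p$ are good.
\end{thm}

Let $\Gamma\le\Mon(G)$ and let $B$ be a block. Following Dade \cite{Dade}, let $\Gamma[B]$ be the set of $\gamma\in\Gamma^0_B$ such that $\cZ_\gamma(G)$ contains a unit of $kGB$. It is a normal subgroup of $\Gamma_B$, it contains $\Gamma\cap\Inn(G)$, and it fixes every simple $\cW_G$-module belonging to $B$.

\begin{lm}\label{obstr}
Let $V,V'$ be simple $\cW_G$-modules belonging to $B$, with the same stabilizer $U$ in $\Gamma\le\Mon(G)$. There is a class in $H^2(U/\Gamma[B],k^\times)$, compatible with restriction to subgroups of $\Gamma$, that vanishes if and only if $V\approx_\Gamma V'$. It vanishes if $X:=U^0/\Gamma[B]$ satisfies
\[
H^2(X,k^\times)=0\quad\text{and}\quad H^1(U/U^0,\Lin(X))=0,
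\]
in particular if $X$ is a $p$-group.
\end{lm}

\begin{proof}
Consider the pairs of non-zero elements $(f,f')\in R_\gamma(V)\times R_\gamma(V')$ with $\gamma\in U$, modulo diagonal scalars. They form an extension of $U$ by $k^\times$. The graded $k$-linear isomorphisms $R(V)\to R(V')$ correspond to the complements of $k^\times$ in it.

If $u\in\cZ_\gamma(G)B$ with $\gamma\in U^0$, then some power of $u$ lies in the local ring $\ZZ(kGB)$. So $u$ is either a unit of $kGB$ or nilpotent, and in the second case $\beta(u)$ is zero on $V$ and $V'$. The pairs $(\beta(u),\beta(u))$ coming from units form a normal subgroup that maps isomorphically onto $\Gamma[B]$. An isomorphism commutes with $\beta$ if and only if its complement contains this subgroup. The quotient by this subgroup therefore defines the required class.

The last statement follows from the Hochschild--Serre spectral sequence, because $U/U^0$ is trivial or infinite cyclic.
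\end{proof}

\subsection{Clifford theory for abelian $p'$-quotients}

\begin{thm}\label{cliff}
Let $G\lhd K$ with $K/G$ an abelian $p'$-group, and let $\Lambda:=\Lin(K/G)$. Let $\Gamma\le\Mon(K)$ stabilize $kG$ and contain $\Lambda$ and $\Inn(K)$. Let $\cB$ be a $K$-stable set of blocks of $G$, and $\wt\cB$ the set of blocks of $K$ covering them. Then $\cB$ is $\Gamma$-good if and only if $\wt\cB$ is $\Gamma$-good.

Moreover, if two simple $\cW_K$-modules are $\approx_\Gamma$-equivalent and remain simple over $\cW_G$, then their restrictions are $\approx_\Gamma$-equivalent.
\end{thm}

\begin{proof}
All $p$-subgroups of $K$ lie in $G$, so $\cW_K$ is a crossed product of $\cW_G$ with $K/G$. Restriction and induction preserve semisimplicity. A simple $\cW_K$-module lies in $\IBr(\wt\cB)$, respectively $\Alp(\wt\cB)$, if and only if its constituents lie in $\IBr(\cB)$, respectively $\Alp(\cB)$.

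If $Y$ is semisimple and $i\in R_1(Y)$ is a primitive idempotent, then $R(iY)=iR(Y)i$. Hence $R(Y)$, with its map $\beta$, determines the number $n_{\mathcal C}(Y)$ of non-isomorphic constituents of $Y$ in each equivalence class $\mathcal C$.

Let $\wt V$ be a simple $\cW_K$-module and $Y$ its restriction to $\cW_G$. For $\gamma\in\Gamma$ the group $K/G$ acts on $R_\gamma(Y)$ by $f\mapsto\gamma(g)fg^{-1}$. The decomposition into eigenspaces is
\[
R_\gamma(Y)=\bigoplus_{\mu\in\Lambda}R_{\mu\gamma}(\wt V).
\]
In the same way $\cZ_\gamma(G)\subseteq\bigoplus_\mu\cZ_{\mu\gamma}(K)$. This inclusion is compatible with $\beta$, since \eqref{beta} involves only the action of $\gamma$ on $p$-elements. So the ring $R(Y)$, formed with respect to $\Gamma/\Lambda$, and its map $\beta$ depend only on the class of $\wt V$. This proves the last assertion. The simple $\cW_K$-modules above a given simple $\cW_G$-module form one $\Lambda$-orbit, whence
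\[
|\mathcal C\cap\IBr(\cB)|=\sum_{\wt V\in\IBr(\wt\cB)}\frac{n_{\mathcal C}(\wt V|_{\cW_G})}{|\Lambda:\Lambda_{\wt V}|}.
\]
The same formula holds for weights, and each summand depends only on the class of $\wt V$. Thus $\cB$ is $\Gamma$-good if $\wt\cB$ is.

Conversely, let $V$ be a simple $\cW_G$-module and $Y:=\cW_K\otimes_{\cW_G}V$. Restricting maps to $V$ gives $R_\gamma(Y)=\bigoplus_t t\otimes R_{t^{-1}\gamma}(V)$, where $t$ runs over a transversal of $G$ in $K$. Every $u\in\cZ_\gamma(K)$ has the form $\sum_t tu_t$ with $u_t\in\cZ_{t^{-1}\gamma}(G)$, and then $\beta(u)=\sum_t t\beta(u_t)$. So $R(Y)$ and its map $\beta$ depend only on the class of $V$. We conclude by the same count, with denominators $|K:K_V|$.
\end{proof}

\section{From counting to the inductive condition}

The following criterion holds for every prime $p$.

\begin{thm}\label{crit}
Assume Conjecture~\ref{count} for $p$, and let $B$ be a block of a finite group $G$.
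\begin{enumerate}[(a)]
\item Let $\Gamma\le\Mon(G)$. If $\Gamma^0_\varphi/\Gamma[B]$ is a $p$-group for all $\varphi\in\IBr(B)$, then $B$ is $\Gamma$-good.
\item Let $G\le K$ be normal subgroups of a finite group $A$, with $K/G$ an abelian $p'$-group. If every $\varphi\in\IBr(B)$ extends to $K$ and $A_\varphi/K$ is a $p$-group, then $B$ is $(A\times\cH)$-good.
\end{enumerate}
\end{thm}

For the proof we extend the equality of fixed point numbers in two steps. Conjecture~\ref{count} is assumed throughout this section.

\begin{lm}\label{cyclic}
For every $\gamma\in\Mon(G)_B$ we have $|\IBr(B)^\gamma|=|\Alp(B)^\gamma|$.
\end{lm}

\begin{proof}
By Remark~\ref{basic}(c) we may assume that $\gamma=\alpha\sigma^j$ with $\alpha\in\Aut(G)$. Some positive power of $\sigma$ fixes all Brauer characters and weights, so we may assume $j\ge1$.

Let $\alpha'$ be the automorphism $(g_1,\dots,g_j)\mapsto(\alpha(g_j),g_1,\dots,g_{j-1})$ of $G^j$. The map $V\mapsto V\otimes\sigma(V)\otimes\dots\otimes\sigma^{j-1}(V)$ identifies the $\gamma$-fixed Brauer characters and weights of $B$ with the $\alpha'\sigma$-fixed ones of $B\otimes\dots\otimes\sigma^{j-1}(B)$. So we may assume $j=1$.

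Let $n$ be the order of $\alpha$ and let $C$ be cyclic of order $p^n-1$. Form $H:=(G\times C)\rtimes\langle a\rangle$, where $a$ has order $n$ and acts by $\alpha$ on $G$ and by $c\mapsto c^p$ on $C$. The idempotent $e\in kC$ of a faithful linear character has trivial stabilizer in $\langle a\rangle$ and is fixed by $a\sigma$. So $\wt B:=\sum_{i=0}^{n-1}a^i(Be)$ is a block of $H$, and $\Br_Q(\wt B)=0$ unless $Q\le G$. Clifford induction identifies the Brauer characters and weights of $Be$ with those of $\wt B$. It carries the action of $a\sigma$ to that of $\sigma$. Now apply Conjecture~\ref{count} to $\wt B$.
\end{proof}

The next statement is a Galois analogue of Navarro's conjecture on invariant Brauer characters, which is derived from the inductive conditions in \cite{MRR}. Here we derive it from counting.

\begin{prop}\label{hypo}
Let $U\le\Mon(G)_B$, and suppose that $U^0$ induces a $p$-group of permutations of $\IBr(B)$. Then $|\IBr(B)^U|=|\Alp(B)^U|$.
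\end{prop}

\begin{proof}
By Lemma~\ref{cyclic}, elements acting trivially on $\IBr(B)$ act trivially on $\Alp(B)$. By the Frattini argument we may therefore replace $U$ by $P\langle\gamma\rangle$, where $P$ is a Sylow $p$-subgroup of $U^0$ normalized by $\gamma$. By Remark~\ref{basic}(c) we may assume $U\le\Aut(G)\times\cH$. It then suffices to prove the following, and to apply it to $H=G\rtimes P$.

\smallskip
\emph{Let $G\lhd H$ with $H/G$ a $p$-group, and let $b$ be an $H$-invariant central idempotent of $kG$. Let $\gamma\in\Aut(H)\times\cH$ stabilize $G$ and $b$. Then $\gamma$ has equally many fixed points on $I:=\IBr(b)^H$ and on $J:=\Alp(b)^H$.}
\smallskip

We use induction on $|H|$. By Lemma~\ref{cyclic} we may assume $H\ne G$. Let $\mathcal R$ be the set of $p$-subgroups $R$ with $GR=H$. They are all non-trivial.

\emph{Step 1: the set $J$.} The Dade--Glauberman--Nagao correspondence identifies $J$ with the set of classes of weights $(R,\theta)$ of $H$ with $R\in\mathcal R$ and $\theta$ belonging to $\Br_R(b)$, see \cite[\S2]{BS}. Explicitly, for $Q=R\cap G$ it is the Brauer correspondence between the blocks with defect group $R/Q$ of $\NN_H(Q)/Q$ and of $\NN_H(R)/Q=R/Q\times\NN_G(R)/Q$. In particular it commutes with $\gamma$.

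\emph{Step 2: the set $I$.} Let $T:=kG/(\operatorname{rad}(kG)+[kG,kG])$. This space has a basis given by primitive idempotents and indexed by $\IBr(G)$. It also has a basis given by the $p$-regular classes $[x]$. The $p$-th power map $\pi$ is a semilinear bijection of $T$ which fixes the first basis and permutes the second.

If $\gamma$ restricts to $\sigma^j$, we let it act on $T$ by the linear map $\gamma\pi^{-j}$. This action permutes both bases and commutes with $b$. The Brauer quotient $T(H/G)$ has the $H$-invariant $p$-regular classes as a basis, and $bT(H/G)\cong kI$ as $k\langle\gamma\rangle$-modules.

Call a Sylow $p$-subgroup of $\CC_H(x)$ a defect group of $[x]$. The invariant classes are those with defect groups in $\mathcal R$. Let $[x]$ and $[y]$ be invariant, and let $R$ be a Sylow $p$-subgroup of $\CC_H(x)$. The coefficient of $[y]$ in $b[x]$ is the sum of the coefficients $b_g$ over all $g$ with $(gx)_{p'}\in[y]$. Letting $R$ act by conjugation, we may restrict this sum to $g\in\CC_G(R)$. So the matrix of $b$ is block triangular when the classes are ordered by their defect groups.

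The classes with defect group $R$ correspond bijectively to the $p$-regular classes of $\NN_H(R)$ with defect group $R$. The diagonal block for $R$ therefore depends only on $R$, $\NN_H(R)$ and $\Br_R(b)$. Let $m(R)$ be its image. The idempotent $b$ and its diagonal part are congruent modulo a nilpotent ideal in the algebra of block triangular $k\langle\gamma\rangle$-endomorphisms. So they are conjugate there, and
\begin{equation}\label{local}
kI\cong\bigoplus_{R\in\mathcal R/H}m(R)
\end{equation}
as $k\langle\gamma\rangle$-modules. By Step~1, $kJ$ has a decomposition of the same kind, with summands depending only on the same local data.

\emph{Step 3: chains.} Let $c=(1=Q_0<\dots<Q_n)$ be a chain of $p$-subgroups of $H$, with normalizer $H_c$. Put $|c|:=n$, $G_c:=G\cap H_c$ and $b_c:=\Br_{Q_n}(b)$. If $GH_c=H$, define $I_c$ and $J_c$ from $(H_c,G_c,b_c)$. Otherwise let both sets be empty. We claim that
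\begin{equation}\label{chains}
\bigoplus_{c/H,\ |c|\text{ even}}kI_c\ \cong\bigoplus_{c/H,\ |c|\text{ odd}}kI_c
\end{equation}
as $k\langle\gamma\rangle$-modules, and likewise for the $J_c$.

By \eqref{local} both sides are sums over classes of pairs $(c,R)$ with $R\in\mathcal R$ normalizing $c$. Given such a pair, let $i$ be maximal with $R\not\le Q_i$. Delete $Q_iR$ from $c$ if it occurs, and insert it otherwise. This defines an equivariant involution which changes the parity of $|c|$. It preserves $\NN_{H_c}(R)$ and $\Br_R(b_c)=\Br_{RQ_n}(b)$. The claim follows.

Isomorphic permutation modules of a finite cyclic group over $k$ come from isomorphic sets \cite{Con}. So the alternating sum of the numbers of $\gamma$-fixed points in \eqref{chains} is zero, and the same holds for the $J_c$.

Let $|c|>0$ and $GH_c=H$, and suppose that $\gamma$ fixes the class of $c$. After changing $\gamma$ by an inner automorphism it fixes $c$. By Green's theorem, $I_c$ is the set of simple $kH_cb_c$-modules that remain simple over $G_c$. This description, and that of $J_c$ in Step~1, are unchanged on passing to $G_cQ_1/Q_1\lhd H_c/Q_1$ and the image of $b_c$. By induction $|I_c^\gamma|=|J_c^\gamma|$. The terms with $|c|=0$ now give $|I^\gamma|=|J^\gamma|$.
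\end{proof}

We shall repeatedly use Burnside's observation that two finite $\Gamma$-sets are isomorphic if every point stabilizer of either set has equally many fixed points on both.

\begin{proof}[Proof of Theorem~\ref{crit}]
(a) An element of $\Gamma^0_B$ that fixes a class of weights also fixes a Brauer character, by Lemma~\ref{cyclic}. So $U^0/\Gamma[B]$ is a $p$-group for every point stabilizer $U$ of $\IBr(B)$ or $\Alp(B)$. By Proposition~\ref{hypo} the two $\Gamma_B$-sets are isomorphic. Now apply Lemma~\ref{obstr}.

(b) Let $\Gamma$ be the image of $\Lin(K/G)\rtimes(A\times\cH)$ in $\Mon(K)$. A character $\wt\varphi\in\IBr(K)$ above $\varphi\in\IBr(B)$ is an extension of $\varphi$, so its stabilizer in $\Lin(K/G)$ is trivial. Hence $\Gamma^0_{\wt\varphi}/\Inn(K)$ is a section of $A_\varphi/K$. Apply (a) to the blocks of $K$ covering $B$, and then Theorem~\ref{cliff}.
\end{proof}

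\section{Reduction to isolated blocks}\label{sec:isol}

Conjecture~\ref{count} is not assumed in this section. Let $\bG$ be a simple, simply connected algebraic group in characteristic $\ell\neq p$. Let $F$ be a Steinberg endomorphism such that $\bG^F$ is quasi-simple, and put
\[
S:=\bG^F/\ZZ(\bG^F),\qquad \widehat S:=\bG^F/\OO_p(\ZZ(\bG^F)).
\]
Every block of $\widehat S$ lies in a set $\cE_p(\bG^F,s)$, where $s$ is a semisimple $p'$-element of the dual group. The block is \emph{isolated} if $\CC^\circ_{\bG^*}(s)$ is contained in no proper Levi subgroup.

\begin{thm}\label{isol}
Suppose that all non-abelian simple groups properly involved in $S$ are good. Then every non-isolated block of $\widehat S$ is good.
\end{thm}

\subsection{Transfer along a Morita equivalence}

Let $L\le G$ be arbitrary finite groups with blocks $b$ and $B$. We regard bimodules as $k[G\times L]$-modules, and write $C(P)$ for the Brauer quotient of a complex $C$ at a $p$-subgroup $P$.

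\begin{df}
A bounded complex $C$ of $(kGB,kLb)$-bimodules is \emph{admissible} if
\begin{enumerate}[(i)]
\item it induces a Rickard equivalence, and its terms are $p$-permutation modules whose indecomposable summands have a vertex in $\Delta L$, and
\item for every $p$-subgroup $Q\le L$, the complex $C(\Delta Q)$ has cohomology in at most one degree.
\end{enumerate}
We denote this cohomology by $M_Q$, and put $M:=M_1$.
\end{df}

We recall the local structure of such equivalences from \cite[Thm~19.7]{Puig} and \cite{Har}, see also \cite[\S1]{Ruh}. For each $b$-Brauer pair $(Q,b_Q)$ there is a unique $B$-Brauer pair $(Q,B_Q)$ with $B_QM_Qb_Q\ne0$, and $B_QC(\Delta Q)b_Q$ induces a Rickard equivalence. This correspondence identifies the fusion systems. So it is bijective on conjugacy classes of Brauer pairs, and
\[
\NN_G(Q,B_Q)=\CC_G(Q)\NN_L(Q,b_Q).
\]
Since group algebras are self-injective, (ii) implies that $B_QM_Qb_Q$ induces a Morita equivalence.

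We also need the following theorem. Its linear part is due to Dade and Puig \cite{Pu86}.

\begin{thm}[{\cite[Thm~4.2]{Fu}}]\label{Fu}
Let $Y$ be a finite-dimensional vector space over a finite field of characteristic $p$, and let $P\le\operatorname{GL}(Y)$ be a $p$-group. Suppose that $\mathcal S:=\End(Y)$ has a $P$-stable basis and that $\mathcal S(P)=\End(Y')\neq0$. Then there is a homomorphism $f$ from the normalizer of $P$ in the semilinear group of $Y$ to the semilinear group of $Y'$ which agrees with $\Br_P$ on $(\mathcal S^P)^\times$ and satisfies
\[
f(m)\Br_P(a)f(m)^{-1}=\Br_P(mam^{-1})\quad\text{for all }a\in\mathcal S^P.
\]
\end{thm}

Local equivalences for normalizers were constructed from the linear statement in \cite{PZ}. In the next proposition the bimodule is only required to be stable. It need not extend.

\begin{prop}\label{transfer}
Let $C$ be admissible. Let $\cN\le\Mon(G)$ contain the conjugations by elements of $L$, and stabilize $kL$, $b$, $B$ and the isomorphism class of $M$. If $b$ is $\cN$-good, then $B$ is $\Inn(G)\cN$-good.
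\end{prop}

\begin{proof}
By a \emph{lift} of $\gamma\in\cN$ we mean an additive bijection $m$ of $M$ with $m(aya')=\gamma(a)m(y)\gamma(a')$ for $a\in kG$ and $a'\in kL$. Lifts exist and are unique up to units of $\ZZ(kGB)$. For $l\in L$ we have the lift $\Delta l\colon y\mapsto lyl^{-1}$.

\emph{Step 1: localizing lifts.} Let $(Q,b_Q)$ be a $b$-Brauer pair and $\mathcal S:=\End_k(M)$. For every $R\le Q$ the complex $\End_k(C)(\Delta R)\cong\End_k(C(\Delta R))$ has cohomology only in degree zero. A map of $p$-permutation modules is split injective, or split surjective, if all its Brauer quotients are injective, or surjective \cite[\S6]{Bouc}. Removing split terms from both ends, we see that $\End_k(C)$ is homotopy equivalent to $\mathcal S$ over $k\Delta Q$.

Hence $\mathcal S$ has a $\Delta Q$-stable basis, and the Brauer construction gives an algebra isomorphism $\mathcal S(\Delta Q)\cong\End_k(M_Q)$. It respects the actions of $\CC_G(Q)$ and $\CC_L(Q)$. In particular $M$ determines the correspondence of Brauer pairs, which is therefore $\cN$-equivariant.

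Choose a finite field over which $M$, this isomorphism and all linear characters of $G$ are defined. Apply Theorem~\ref{Fu} over that field and extend scalars to $k$. Extend $f$ further by $f(am):=\Br_{\Delta Q}(a)f(m)$ for $a\in(\mathcal S^{\Delta Q})^\times$. By the Noether--Deuring theorem every $\gamma\in\cN$ has a lift preserving the chosen form of $M$. So $f$ is defined on all lifts of elements $\gamma$ stabilizing $Q$, and $f(m)$ is a $\gamma$-semilinear automorphism of the bimodule $M_Q$. For $q\in Q$ the map $f(\Delta q)$ is a scalar of $p$-power order, hence trivial.

\emph{Step 2: weights.} Put $N:=\NN_L(Q,b_Q)$. For a $kNb_Q$-module $W$ set
\[
W':=B_QM_Qb_Q\otimes_{k\CC_L(Q)}W.
\]
Let $\CC_G(Q)$ act on the first factor, and let $n\in N$ act as $f(\Delta n)\otimes n$. The two actions agree on $\CC_L(Q)$. By \cite[Thm~3.4]{Mar}, $W\mapsto W'$ is a Morita equivalence between $kNb_Q$ and $k\NN_G(Q,B_Q)B_Q$.

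An element $q\in Q$ acts on $W'$ as $1\otimes q$. So $Q$ acts trivially on $W$ if and only if it does on $W'$, and the equivalence matches the projective simple modules of the quotients by $Q$. Letting $(Q,b_Q)$ run over representatives of the conjugacy classes, we obtain a bijection $\Alp(b)\to\Alp(B)$, $\omega\mapsto\omega'$.

If $\gamma$ fixes $(Q,b_Q)$, then $f(m)$ identifies $\gamma(W')$ with $\gamma(W)'$. Together with the equivariance of the correspondence of Brauer pairs, this gives $\cN_\omega=\cN_{\omega'}$.

\emph{Step 3: the graded rings.} Let $V\in\IBr(b)$ and $\omega\in\Alp(b)$ with $V\approx_\cN\omega$. Let $\omega$ be given by $(Q,b_Q,W)$, and put $V':=M\otimes_{kL}V$. All four modules have the same stabilizer $U$ in $\cN$. Let $U_Q$ be the stabilizer of $(Q,b_Q)$ in $U$. Then $U$ is generated by $U_Q$ and the conjugations by $L$. By Lemma~\ref{obstr} it suffices to prove that $V'\approx_{U_Q}\omega'$.

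Let $\gamma\in U_Q$ have the lift $m$. Identify $R_\gamma(\omega)$ and $R_\gamma(\omega')$ with spaces of semilinear maps on $W$ and $W'$. We have bijections
\begin{align*}
R_\gamma(V)&\to R_\gamma(V'),& r&\mapsto m*r:=m\otimes r,\\
R_\gamma(\omega)&\to R_\gamma(\omega'),& r&\mapsto m*r:=f(m)\otimes r,
\end{align*}
and in both cases $(m_1*r_1)(m_2*r_2)=m_1m_2*r_1r_2$. Changing $m$ by a central unit multiplies both maps by the same scalar. So an isomorphism $\phi\colon R(V)\to R(\omega)$ commuting with $\beta$ yields a well-defined graded ring isomorphism
\[
\phi'\colon R(V')\to R(\omega'),\qquad m*r\mapsto m*\phi(r).
\]

As in Lemma~\ref{obstr}, it remains to check that $\phi'$ preserves $\beta(u)$ when $u\in\cZ_\gamma(G)$ is a unit of $kGB$. Then $u^{-1}m$ is an automorphism of the left module $M$. So $m(y)=uyv^{-1}$ for a unit $v$ of $kLb$, and $v\in\cZ_\gamma(L)$. It is enough to show that
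\begin{equation}\label{compat}
m*\beta(v)=\beta(u)
\end{equation}
on $V'$ and on $\omega'$. On $V'$ this is immediate.

The element $\beta(v)$ maps $W$ bijectively to itself. By \eqref{beta}, some $l\in N$ therefore acts on $Q$ as $\gamma$ does. Equation \eqref{compat} holds for $m=\Delta l$ and $u=v=l$, by the definition of $W'$. After multiplying by $l^{-1}$ we may thus assume that $\gamma$ centralizes $Q$. Then $u$ and $v$ commute with $Q$ and $m\in\mathcal S^{\Delta Q}$. Hence $f(m)=\Br_{\Delta Q}(m)$ is the map $y\mapsto\Br_Q(u)y\Br_Q(v)^{-1}$. This gives \eqref{compat} on $\omega'$.
\end{proof}

\begin{lm}\label{quot}
Let $C$ be admissible, and let $Z\le\ZZ(G)\cap L$ be a $p$-group such that $\Delta Z$ acts trivially on $C$. Then $\ol C:=k\otimes_{kZ}C$ is admissible for the corresponding blocks of $G/Z$ and $L/Z$.
\end{lm}

\begin{proof}
Condition (i) follows by applying $k\otimes_{kZ}-$ to the terms of $C$ and to the homotopy equivalences that define a Rickard complex.

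Let $Z\le Q\le L$. For $\psi\in\Hom(Q/Z,Z)$ put $\Delta_\psi Q:=\{(q\psi(q),q)\mid q\in Q\}$. The natural map
\[
\bigoplus_\psi k\otimes_{kZ}C(\Delta_\psi Q)\longrightarrow\ol C(\Delta(Q/Z))
\]
is an isomorphism, as one checks on permutation bases. If $C(\Delta_\psi Q)\ne0$, then $\Delta_\psi Q$ is conjugate to a subgroup of $\Delta L$, and hence to $\Delta Q$. So all these complexes of free $kZ$-modules have their cohomology in one and the same degree. That cohomology is then free over $kZ$, and (ii) follows.
\end{proof}

\subsection{Groups of Lie type}

\begin{proof}[Proof of Theorem~\ref{isol}]
Let $\bT$ be a maximal torus of $\bG$ stable under $F$ and the standard field and graph endomorphisms. Put
\[
\bH:=(\bG\times\bT)/\{(z,z^{-1})\mid z\in\ZZ(\bG)_{p'}\},
\]
with these endomorphisms acting on both factors. By \cite[\S2.5]{GLS}, every automorphism of $\widehat S$ is induced by a bijective endomorphism of $\bH$ commuting with $F$. The group $\ZZ(\bH)/\ZZ^\circ(\bH)$ is a $p$-group, so semisimple $p'$-elements of $\bH^*$ have connected centralizers.

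Let $Z:=\OO_p(\ZZ(\bH)^F)$ and $K:=\bH^F/Z$. Since $|\bH^F:\bG^F|=|\bT^F|$, the group $\widehat S$ is normal in $K$ with abelian $p'$-quotient. Let $\Gamma\le\Mon(K)$ be generated by the automorphisms just described, $\Inn(K)$, $\Lin(K/\widehat S)$ and $\cH$. By Theorem~\ref{cliff} it suffices to show that a block $B$ of $K$ covering a non-isolated block is $\Gamma$-good.

Let $B$ lie in $\cE_p(\bH^F,s)$. The smallest Levi subgroup $\bL^*$ containing $\CC_{\bH^*}(s)$ is proper. Let $\bL\le\bH$ be dual to it, let $e_s\in k\bL^F$ be the idempotent attached to $s$, and let $\mathbf Y$ be the Deligne--Lusztig variety of a parabolic subgroup with Levi complement $\bL$. We use three facts about Rickard's complex $C:=\mathrm G\Gamma_c(\mathbf Y,k)e_s$.
\begin{enumerate}[(1)]
\item It induces a splendid Rickard equivalence between the sums of blocks of $\bH^F$ and $\bL^F$ attached to $s$ \cite[Thm~7.7]{BDR}.
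\item Each $C(\Delta Q)$ has cohomology in at most one degree. Indeed, by \cite[\S3 and Thm~4.14]{BDR} it is induced from the corresponding complex for $\CC^\circ_\bL(Q)\le\CC^\circ_\bH(Q)$, cut by idempotents of regular series. The cohomology of that complex lies in the middle degree \cite[\S11]{BR}. See also \cite{Ruh}.
\item Up to isomorphism, the bimodule $H_c^{\dim\mathbf Y}(\mathbf Y,k)e_s$ does not depend on the parabolic subgroup \cite[Thm~7.2]{BDR}.
\end{enumerate}
The group $\Delta Z$ acts trivially on $\mathbf Y$. So (1), (2) and Lemma~\ref{quot} give an admissible complex between $B$ and a block $b$ of $L:=\bL^F/Z$. Let $M$ be its cohomology.

The block $B$ determines $(\bL,e_s)$ up to $\bH^F$-conjugacy. This construction is compatible with bijective endomorphisms commuting with $F$, with linear characters and with $\cH$. So every $\gamma\in\Gamma_B$ fixes $(\bL,e_s)$ after multiplication by an inner automorphism.

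Endomorphisms permute the Deligne--Lusztig varieties. The cohomology of $\mathbf Y$ is defined over $\mathbb F_p$. It is also unchanged when both actions are twisted by a linear character of $\bH^F/\bG^F$, because $\mathbf Y$ is induced from the corresponding variety of $\bG$. By (3), $\gamma$ therefore fixes the isomorphism class of $M$, and hence fixes $b$. Thus $\Gamma_B=\Inn(K)\cN$ with $\cN$ as in Proposition~\ref{transfer}.

Every non-abelian simple group involved in $L$ is properly involved in $S$. So $b$ is $\cN$-good by Theorem~\ref{FFZ}, and Proposition~\ref{transfer} completes the proof.
\end{proof}

\section{The prime $2$}

We can now state the main theorem.

\begin{thm}\label{main}
Let $p=2$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every block $B$ of every finite group, $|\IBr(B)^\sigma|=|\Alp(B)^\sigma|$.
\item The inductive BNAW condition, Conjecture~\ref{ind}, holds for all finite groups $G\lhd A$.
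\end{enumerate}
\end{thm}

The proof needs four lemmas on isolated blocks. In all of them $p=2$ and (i) is assumed. We keep the notation $\bG,F,\ell,S,\widehat S$ of Section~\ref{sec:isol}, so $\ell$ is odd. We let $B$ be an isolated block of $\widehat S$, with label $s$, and $\Gamma:=\Aut(\widehat S)\times\cH$. Subgroups of $\Gamma$ containing $\Inn(\widehat S)$ are described by their images in $\Out(S)\times\cH$.

Write $\Out(S)=D\rtimes E$, where $D$ is the group of diagonal automorphisms and $E$ the group of field and graph automorphisms. Let $F_0$ be the standard Frobenius map over $\mathbb F_\ell$, and let $x$ generate the odd part of $\langle F_0\rangle\le E$. For Deligne--Lusztig theory we refer to \cite{CE,GM}.

\subsection{Classical types}

In classical types isolated elements of $\bG^*$ have order at most $2$ \cite{Bon}. So $s=1$, and $B$ is the principal block \cite[Thm~21.14]{CE}.

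If $B$ is principal, an automorphism $\alpha$ that centralizes a Sylow $2$-subgroup $P$ of $\widehat S$ lies in $\Gamma[B]$. Indeed
\[
\sum_{gP\in\widehat S/P}\alpha(g)g^{-1}\in\cZ_\alpha(\widehat S)
\]
has augmentation $1$, so its component in $B$ is not nilpotent. This applies to $x$. Its centralizer in $\bG^F$ is a group of the same type over a subfield of odd degree, which has odd index by the order formula.

\begin{lm}\label{classical}
If $S$ is a classical group other than $\mathrm P\Omega_8^+(q)$, or $S={}^2G_2(q)$, then $B$ is good.
\end{lm}

\begin{proof}
For ${}^2G_2(q)$ we also have $s=1$. The blocks in $\cE_2(S,1)$ are principal or of defect zero \cite{Ward}, and blocks of defect zero are trivially good. So let $B$ be principal. Then $x\in\Gamma[B]$.

The odd part of $D$ is trivial except in type $\mathsf A$. A Sylow $2$-subgroup of $\operatorname{GL}_n(q)$ or $\operatorname{GU}_n(q)$ stabilizes each summand in a decomposition of the natural module given by the binary expansion of $n$. The scalars on one summand realize every determinant of odd order. So the odd part of $D$ lies in $\Gamma[B]$ too. Hence $\Gamma^0/\Gamma[B]$ is a $2$-group, and Theorem~\ref{crit}(a) applies.
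\end{proof}

\begin{lm}\label{D4}
If $S=\mathrm P\Omega_8^+(q)$, then $B$ is good.
\end{lm}

\begin{proof}
Here $\widehat S=S$ and $\Out(S)=\mathfrak S_4\times\langle F_0\rangle$. Write $\mathfrak S_4=D\rtimes\langle\rho,\tau\rangle$, where $\rho$ is a triality and $\tau$ is the graph automorphism induced by $\mathrm O_8^+(q)$. We claim that on both $\IBr(B)$ and $\Alp(B)$
\begin{equation}\label{star}
\sigma^2\text{ acts trivially, and }\langle\rho,\tau\rangle\text{ has the same orbits as }\langle\rho\rangle.
\end{equation}
Both assertions depend only on the permutation character. By Lemma~\ref{cyclic} it suffices to treat $\IBr(B)$. The second assertion says that the sign character of $\langle\rho,\tau\rangle\cong\mathfrak S_3$ does not occur in $Y:=\mathbb C\IBr(B)$. Decompose $Y=\bigoplus_\zeta Y_\zeta$ under $D$.

The space $Y_1$ is spanned by the restrictions to $2$-regular elements of the characters in $\cE(\bG_{\rm ad}^F,t)$, for $2$-elements $t$. If $t$ is not central, its centralizer has only components of type $\mathsf A$. These characters are then uniform, and $R_\bT(\theta)$ agrees with $R_\bT(1)$ on $2$-regular elements when $\theta$ has $2$-power order. So $Y_1$ is spanned by restrictions of unipotent characters.

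These are rational, and their orbits under $\mathfrak S_3$ have length $1$ or $3$ \cite[\S4.5]{GM}. Thus the sign character does not occur in $Y_1$, and $\sigma$ stabilizes every $D$-orbit in $\IBr(B)$. As $\sigma$ commutes with $D$, it acts on each orbit as an element of $D$. Hence $\sigma^2$ acts trivially.

Let $\zeta\neq1$ be the character of $D$ fixed by $\tau$. The elements of $Y_\zeta$ are functions on the $2$-regular classes of $\mathrm{SO}_8^+(q)$ that vanish on all $D$-stable classes. Let $g$ have odd order. If $g$ has no Jordan block of odd size for the eigenvalue $1$, its centralizer in the algebraic group $\mathrm{SO}_8$ is connected, so its class is $D$-stable. Otherwise $g$ stabilizes a non-degenerate subspace of odd dimension. It then commutes with an element of determinant $-1$, so its class is $\tau$-stable.

Therefore $\tau$ acts trivially on $Y_\zeta$. The sum of the three spaces $Y_{\zeta'}$ with $\zeta'\ne1$ is induced from the $\langle\tau\rangle$-module $Y_\zeta$, so it does not contain the sign character. This proves \eqref{star}.

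Let $U$ be a point stabilizer of either set. If $U^0/\Gamma[B]$ is a $2$-group, then $U$ has equally many fixed points on both sets by Proposition~\ref{hypo}.

Otherwise we may assume $\rho\in U$, since $x\in\Gamma[B]$. Then $\tau\in U$ by \eqref{star}. So $U=U_1\times U_2$ with $U_1\in\{\mathfrak S_3,\mathfrak S_4\}$ and $U_2\le\langle F_0\rangle\times\cH$. The group $U_2$ acts on both sets through a $2$-group. If $\gamma\in U_2$ generates $U_2/U_2^0$, then $U$ has the same fixed points as $\OO_2(U^0)\langle\rho\gamma\rangle$, to which Proposition~\ref{hypo} applies.

The two $\Gamma$-sets are therefore isomorphic. In each case $X=U^0/\Gamma[B]$ has $\Lin(X)=1$ and cyclic Sylow subgroups for all odd primes. So Lemma~\ref{obstr} applies.
\end{proof}

\subsection{Exceptional types}

Let $\bG\to\wt\bG$ be a regular embedding. We write $E_6^\epsilon(q)$ with $\epsilon=\pm1$ for the two forms of $E_6$.

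\begin{lm}\label{exc}
Let $S$ be of type $G_2$, ${}^3D_4$, $F_4$, $E_6^\epsilon$, $E_7$ or $E_8$. If $|D|=3$, assume that $s=1$. Then $B$ is good.
\end{lm}

\begin{proof}
The block $B$ has trivial central character, so we may regard it as a block of $S$. The order of $s$ is $1$, $3$ or $5$ \cite{Bon}. We first show that $x$ stabilizes every $D$-orbit in $\cE_2(\bG^F,s)$.

By the equivariant Jordan decomposition for $\wt\bG^F$ \cite[Thm~3.1]{CS}, these orbits are parametrized by $\bG^{*F}$-classes of pairs $(y,\lambda)$, compatibly with $F_0$. Here $y$ is semisimple with $2'$-part conjugate to $s$, and $\lambda$ is a unipotent character of $\CC^\circ_{\bG^*}(y)^F$. The unit group of $\mathbb Z/(15\cdot2^a)\mathbb Z$ is a $2$-group. So $y^{\ell^n}=y$ for some power $n$ of $2$, and we may take $n$ so large that $F_0^n$ generates $\langle x\rangle$.

Replace $F$ by $\dot wF$ for a suitable $F_0$-fixed representative $\dot w$ of an element of the Weyl group. This changes the action of $F_0$ only by an inner automorphism, and lets us assume that $y$ lies in the standard torus. Then $F_0^n$ fixes $y$ and stabilizes every root subgroup of its connected centralizer. So it fixes $\lambda$ \cite[\S4.5]{GM}, as required.

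These $D$-orbits have length at most $2$. This is clear if $|D|\le2$, and for $|D|=3$ it holds because $y$ is then a $2$-element and has connected centralizer. So $x$ fixes every ordinary character in $B$, and hence every $\varphi\in\IBr(B)$.

Let $A:=\Aut(S)$ and $K/S:=\OO_{2'}(\Out(S))$. Then $K/S$ is abelian and $A/K$ is a $2$-group. If $|D|\ne3$, then $K=S\langle x\rangle$ and $\varphi$ extends to $K$.

If $|D|=3$, then $K=\bG_{\rm ad}^F\langle x\rangle$. The blocks of $\bG_{\rm ad}^F$ covering $B$ lie in the three sets $\cE_2(\bG_{\rm ad}^F,z)$ with $z$ central. These sets are permuted regularly by $\Lin(D)$. So $\varphi$ has exactly one extension belonging to $\cE_2(\bG_{\rm ad}^F,1)$. That extension is $x$-invariant and extends to $K$.

In both cases Theorem~\ref{crit}(b) applies.
\end{proof}

\begin{lm}\label{E6}
If $S=E_6^\epsilon(q)$ with $D=\langle\delta\rangle$ of order $3$, and $s\ne1$, then $B$ is good.
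\end{lm}

\begin{proof}
Here $s$ has order $3$, and $\CC^\circ_{\bG^*}(s)$ has three components of type $\mathsf A_2$, permuted cyclically by the component group \cite{Bon}. All characters of $\wt\bG^F$ above $\cE_2(\bG^F,s)$ are thus uniform. So the irreducible Brauer characters of $\wt\bG^F$ above $B$ are rational combinations of restrictions of Deligne--Lusztig characters $R_\bT(\theta)$ with $\theta$ of odd order. Their restrictions to $\bG^F$ are the $D$-orbit sums, and involve only characters $\theta$ with $\theta^3=1$.

Let $\tau\in E$ be the graph automorphism. It acts as $-w_0$ on the root datum, so it sends $R_\bT(\theta)$ to $R_\bT(\theta^{-1})$. When $\theta^3=1$ the same is true of $\sigma$, and $F_0$ sends $R_\bT(\theta)$ to $R_\bT(\theta^\ell)$. These exponents define a homomorphism $\Gamma\to\{\pm1\}$, trivial on $D$. Let $\Gamma_1$ be its kernel. It contains $x$, $\sigma^2$ and $\iota:=\tau\sigma$, and $\Gamma=\Gamma_1\langle\sigma\rangle$.

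Let $\cB$ be the $D$-orbit of $B$. By the above, $\Gamma_1$ has the same orbits as $D$ on $\IBr(\cB)$. By Lemma~\ref{cyclic} this also holds on $\Alp(\cB)$. As $\iota$ inverts $\delta$, it has exactly one fixed point in each $D$-orbit. Since $x$ commutes with $\iota$ and $\delta$, it acts trivially on both sets.

Let $U$ be a point stabilizer of either set. If $\delta\notin U$, then $U^0$ is the direct product of $\langle x\rangle$ and a $2$-group, so Proposition~\ref{hypo} applies. If $\delta\in U$, then $U$ is $\Gamma_1$ or $\Gamma$. The fixed points of $\Gamma_1$ are those of $\delta$. The fixed points of $\Gamma$ are those of $\delta\sigma^3$, because $\sigma^3$ acts trivially on every $D$-orbit that it stabilizes. So Lemma~\ref{cyclic} applies in these two cases.

The same argument works with $B$ in place of $\cB$, since $\cB=\{B\}$ when $\delta\in U$. Hence $\IBr(B)$ and $\Alp(B)$ are isomorphic $\Gamma_B$-sets. It remains to prove $V\approx_\Gamma V'$ for $V\in\IBr(B)$ and $V'\in\Alp(B)$ with the same stabilizer $U$.

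Suppose that $\delta\notin U$. Then $X=U^0/\Gamma[B]$ is a quotient of the product of $\langle x\rangle$ and a $2$-group, so $H^2(X,k^\times)=0$. The group $U/U^0$ is generated by a $D$-conjugate of $\iota$, which acts on $\Lin(X)$ by $\mu\mapsto\mu^2$. So $H^1(U/U^0,\Lin(X))=0$, and Lemma~\ref{obstr} applies.

Suppose that $\delta\in U$. There are three rational classes of elements $s$. For two of them $F$ permutes the components of $\CC^\circ_{\bG^*}(s)$ transitively. The component group then fixes every class of $F$-stable maximal tori of $\CC^\circ_{\bG^*}(s)$. So the linear characters of order $3$ of $\wt\bG^F/\bG^F\ZZ(\wt\bG^F)$ fix all the $R_\bT(\theta)$ above, and hence all Brauer characters above $B$. No such character can restrict irreducibly to $\bG^F$, which contradicts $\delta\in U$.

So $s$ lies in the third class. This class meets a maximal torus on which $F$ acts by $t\mapsto t^{\epsilon q}$. Hence the three lifts of $s$ to the simply connected cover of $\bG^*$, which have order $3$, are rational. Thus $B$ is a block of $S$. The Brauer characters of $\bG_{\rm ad}^F=S.D$ above $B$ are rational combinations of restrictions of characters $R_\bT(\theta)$ with $\theta^3=1$. So $\Gamma_1$ fixes all of them, and by Lemma~\ref{cyclic} it fixes all weights above $B$.

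The group $\Lambda:=\Lin(D)$ permutes the blocks of $\bG_{\rm ad}^F$ above $B$ transitively. So $V$ and $V'$ have extensions $\wt V$ and $\wt V'$ in the same block. Both have stabilizer $\Gamma_1$ in $\Lambda\rtimes\Gamma_1$. As $\delta$ is inner on $\bG_{\rm ad}^F$, the cohomology groups in Lemma~\ref{obstr} vanish as in the case $\delta\notin U$. So $\wt V\approx_{\Lambda\rtimes\Gamma_1}\wt V'$, and $V\approx_{\Gamma_1}V'$ by the last assertion of Theorem~\ref{cliff}.

The class of Lemma~\ref{obstr} for $V$ and $V'$ thus vanishes on a subgroup of index at most $2$, so it is killed by $2$. Since squaring is bijective on $k^\times$, the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bijection in (ii) preserves blocks and commutes with $\sigma$, so (ii) implies (i).

Assume (i). By Theorem~\ref{FFZ} and Lemma~\ref{triples} it suffices to show that every non-abelian simple group is good. Let $S$ be a counterexample of smallest order.

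By Theorem~\ref{crit}(a), $\Out(S)$ is not a $2$-group. This excludes the alternating groups, the sporadic groups and the Tits group. It also excludes $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$ and $G_2(3)$, which are the groups in odd characteristic with an exceptional Schur multiplier \cite[Table~6.1.3]{GLS}. By Theorem~\ref{FFZ}, $S$ is not of Lie type in characteristic $2$.

So $S$ is as in Section~\ref{sec:isol} with $\ell$ odd, and $\widehat S$ is its universal $2'$-covering group. The non-isolated blocks of $\widehat S$ are good by Theorem~\ref{isol} and the minimality of $S$. The isolated blocks are good by Lemmas~\ref{classical}--\ref{E6}. This contradiction completes the proof.
\end{proof}

\begin{rem}
The proof applies (i) only to groups obtained by taking sections, direct powers and extensions by solvable groups. So Conjecture~\ref{ind} holds for a given group $G$ at $p=2$ once (i) is known for the groups whose non-abelian simple sections are all involved in $G$.
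\end{rem}

\begin{thebibliography}{FLZ23}

\bibitem[Al87]{Alp} J.~L. Alperin, Weights for finite groups, \emph{Proc. Sympos. Pure Math.} 47 (1987), 369--379.

\bibitem[Bon05]{Bon} C. Bonnaf\'e, Quasi-isolated elements in reductive groups, \emph{Comm. Algebra} 33 (2005), 2315--2337.

\bibitem[BDR17]{BDR} C. Bonnaf\'e, J.-F. Dat and R. Rouquier, Derived categories and Deligne--Lusztig varieties II, \emph{Ann. of Math.} 185 (2017), 609--670.

\bibitem[BR03]{BR} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, \emph{Publ. Math. IH\'ES} 97 (2003), 1--59.

\bibitem[Bou98]{Bouc} S. Bouc, R\'esolutions de foncteurs de Mackey, \emph{Proc. Sympos. Pure Math.} 63 (1998), 31--83.

\bibitem[BS20]{BS} J. Brough and B. Sp\"ath, A criterion for the inductive Alperin weight condition, arXiv:2009.02074.

\bibitem[CE04]{CE} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge University Press, 2004.

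\bibitem[CS13]{CS} M. Cabanes and B. Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center, \emph{Math. Z.} 275 (2013), 689--713.

\bibitem[Co68]{Con} S.~B. Conlon, Decompositions induced from the Burnside algebra, \emph{J. Algebra} 10 (1968), 102--122.

\bibitem[Da73]{Dade} E.~C. Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973), 198--272.

\bibitem[FFZ23]{FFZ1} Z. Feng, Q. Fu and Y. Zhou, A reduction theorem for the Navarro Alperin weight conjecture, arXiv:2312.02594.

\bibitem[FFZ25]{FFZ2} Z. Feng, Q. Fu and Y. Zhou, A reduction theorem for the blockwise Navarro Alperin weight conjecture via $\mathcal H$-triples, arXiv:2512.15243.

\bibitem[FLZ20]{FLZa} Z. Feng, C. Li and J. Zhang, On the inductive blockwise Alperin weight condition for type $\mathsf A$, arXiv:2008.06206.

\bibitem[FLZ21a]{FLZj} Z. Feng, Z. Li and J. Zhang, Jordan decomposition for weights and the blockwise Alperin weight conjecture, arXiv:2103.00377.

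\bibitem[FLZ21b]{FLZm} Z. Feng, Z. Li and J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type $\mathsf A$, arXiv:2104.02539.

\bibitem[FW26]{FW} Z. Feng and L. Wu, The Brauer $A(\infty)$ condition and Navarro's conjecture on Brauer characters under coprime actions, arXiv:2609.26441.

\bibitem[Fu23]{Fu} Q. Fu, An equivariant bijection of irreducible Brauer characters above the Dade--Glauberman--Nagao correspondence, arXiv:2311.06471.

\bibitem[G26]{G2} \emph{The inductive blockwise Navarro--Alperin weight condition for groups of type $G_2$}, preprint, arXiv:2612.44807.

\bibitem[GM20]{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

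\bibitem[Ha99]{Har} M.~E. Harris, Splendid derived equivalences for blocks of finite groups, \emph{J. London Math. Soc.} 60 (1999), 71--82.

\bibitem[KR89]{KR} R. Kn\"orr and G.~R. Robinson, Some remarks on a conjecture of Alperin, \emph{J. London Math. Soc.} 39 (1989), 48--60.

\bibitem[Ma96]{Mar} A. Marcus, On equivalences between blocks of group algebras: reduction to the simple components, \emph{J. Algebra} 184 (1996), 372--396.

\bibitem[MRR23]{MRR} J.~M. Mart\'inez, N. Rizo and D. Rossi, The Alperin weight conjecture and the Glauberman correspondence via character triples, arXiv:2311.05536.

\bibitem[Na04]{Nav} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem[NT11]{NT} G. Navarro and P.~H. Tiep, A reduction theorem for the Alperin weight conjecture, \emph{Invent. Math.} 184 (2011), 529--565.

\bibitem[Ol80]{Ols} J.~B. Olsson, Lower defect groups, \emph{Comm. Algebra} 8 (1980), 261--288.

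\bibitem[Op26]{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[Pu86]{Pu86} L. Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, in: \emph{S\'eminaire sur les groupes finis III}, Publ. Math. Univ. Paris VII, 1986.

\bibitem[Pu99]{Puig} L. Puig, \emph{On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks}, Birkh\"auser, 1999.

\bibitem[PZ07]{PZ} L. Puig and Y. Zhou, A local property of basic Morita equivalences, \emph{Math. Z.} 256 (2007), 551--562.

\bibitem[Ru22]{Ruh} L. Ruhstorfer, Jordan decomposition for the Alperin--McKay conjecture, \emph{Adv. Math.} 394 (2022); and Derived equivalences and equivariant Jordan decomposition, arXiv:2010.04468.

\bibitem[Sp13]{Sp} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, \emph{J. Group Theory} 16 (2013), 159--220.

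\bibitem[Tu14]{Tur} A. Turull, The strengthened Alperin weight conjecture for $p$-solvable groups, \emph{J. Algebra} 398 (2014), 469--480.

\bibitem[Wa66]{Ward} H.~N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\bibitem[Zha26]{Zh} B. Zhang, On the inductive blockwise Alperin weight condition for type $\mathsf B$ and type $\mathsf C$, arXiv:2609.24774.

\bibitem[Zho26]{Zhou} Q. Zhou, The inductive Navarro--Alperin weight condition for the Suzuki and Ree groups, arXiv:2611.01608.

\end{thebibliography}

\end{document}
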